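\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\Br{{\rm Br}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\ord{{\rm ord}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\oo{{\mathfrak o}}

\begin{document}

\title[Strong approximation for quadric fibrations via quaternions]
{Strong approximation for certain quadric fibrations via quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $V$ be a smooth variety over a number field $F$ which has adelic points, and fix finitely many places of $F$, forming a set $S$. {\it Strong approximation off $S$} asks that every adelic point of $V$, once its components at $S$ are forgotten, be a limit of rational points. The classical examples are the affine line and, under a noncompactness hypothesis, simply connected almost simple groups. In general the Brauer group of $V$ imposes conditions on such limits, and one asks whether there are any others. For homogeneous spaces this question was taken up by Colliot-Th\'el\`ene and Xu in \cite{CTX1}.

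In \cite{CTX2} the same authors studied the equation
$$q(x,y,z)=p(t),$$
whose integral solutions had been considered by Watson \cite{Wat}. Here $q$ is a nondegenerate quadratic form, isotropic at some place $v_0\in S$, and $p$ is a nonzero polynomial. Their main theorem \cite[Thms.~6.6 and 6.7]{CTX2} concerns the smooth varieties lying between the open set $(x,y,z)\neq 0$ and a desingularization. It says that the Brauer-Manin obstruction is the only obstruction to strong approximation off $S$, it gives the Brauer groups, and it decides when an obstruction occurs. (All references to \cite{CTX2} are to the arXiv version of December 2011.)

Their proof computes the Brauer group of the total space from its geometric Picard and Brauer groups, using the Hochschild-Serre spectral sequence. It then studies how this group specializes to the fibres, evaluates the Brauer classes of the fibres on local points, and applies the theorem of \cite{CTX1} on homogeneous spaces. It also calls on a Hasse principle from \cite{CTSaSD} and on Harari's formal lemma. Later work has widened the scope of the result. Colliot-Th\'el\`ene and Harari \cite{CTH} treat families of homogeneous spaces whose Brauer classes are constant at $v_0$, by means of a general specialization theorem and \cite{CTX1}. Xu \cite{Xu} treats definite forms by spinor genus theory, and relies on \cite{CTX2} for the isotropic case and for the Brauer groups.

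The purpose of this note is to give a shorter proof of the whole theorem. We write the equation as $\xi^2=D(t)$, with $\xi$ a pure quaternion. Two simplifications result.

First, the approximation theorem needs no computation of a Brauer group, either for the fibres or for the total space, and hence no specialization theorem. One has only to make a single sum of Hilbert symbols vanish. When this cannot be arranged freely, the quaternion identities (\ref{ident}) show that the sum is the Brauer-Manin pairing with one explicit algebra.

Second, the Brauer group can be found by taking one residue. Once the quaternion algebra is split, the variety contains ${\bf G}_m\times{\bf A}^2$ as an open set, and Witt's theorem on conics allows one to return to $F$. No Picard group or spectral sequence appears.

Several ingredients are borrowed. From \cite{CTX2} we keep the plan of choosing a fibre and then correcting one local point, either at $v_0$ or at a place where $p(t)$ has odd valuation. The explicit algebra is their tangent plane algebra, and Proposition \ref{brres} follows their Proposition 5.7, with a line in place of a formal arc. The link between such algebras and spinor norms is in \cite[\S 5]{CTX1}. Lemma \ref{fibre} is the classical argument on representation by spinor genera (Kneser \cite{Kn}, see also \cite{Bo}), in the quaternionic form familiar from the theory of embeddings of orders \cite{CF}. Lemma \ref{ramified} is an easy case of \cite[Thm.~2.1.1]{Ha}. All of these are proved below. We quote only the textbook results listed in \S\ref{basic}.

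One clause of the theorem needs a correction. In \cite[Thm.~6.7\,(v)]{CTX2}, the condition that a certain polynomial have a real root must be replaced by the condition that it change sign.

Here is the plan. After the preliminaries of \S\ref{basic}, we deal with a single quadric in \S\ref{quadric} and with Brauer groups in \S\ref{brauer}. The main theorem is stated and proved in \S\ref{arith} (Theorems \ref{main} and \ref{detail}). The example in \S\ref{example} shows that the correction is necessary.

\section{Definitions and classical results}\label{basic}

Throughout, $F$ is a number field, with completions $F_v$, local rings of integers $\oo_v$ and ad\`ele ring $\A_F$. We write $\A_F^S$ for the ad\`eles without their components in $S$. The Hilbert symbol $(a,b)_v$ takes its values in $\{0,1/2\}\subset\Q/\Z$, and we identify $\Br(F_v)$ with a subgroup of $\Q/\Z$.

Let $V$ be a smooth geometrically integral $F$-variety. We write $V(\oo_v)$ for the integral points of a model of $V$. Two models give the same sets for almost all $v$. A {\it box} in $V(\A_F)$ is a product $W=\prod_v W_v$ of nonempty open sets $W_v\subset V(F_v)$, with $W_v=V(\oo_v)$ for almost all $v$. Boxes form a basis of the adelic topology. An adelic point $\{P_v\}$ is {\it orthogonal} to $\alpha\in\Br(V)$ if $\sum_v\alpha(P_v)=0$.

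We say that $V$ has {\it strong approximation off $S$} if every box with $W_v=V(F_v)$ for $v\in S$ contains a point of $V(F)$. If this is required only of those boxes which contain a point orthogonal to $\Br(V)$, we speak of {\it strong approximation with Brauer-Manin obstruction off $S$}.

The following facts will be used without comment. A smooth morphism is open on $F_v$-points. The $F_v$-points of a nonempty Zariski open set of $V$ are dense in $V(F_v)$. A class in $\Br(V)$ is locally constant on $V(F_v)$, vanishes on $V(\oo_v)$ for almost all $v$, and is orthogonal to $V(F)$. Besides Chebotarev's theorem and the Lang-Weil estimates, we need the results below.

\medskip

{\it Quaternion algebras} (see \cite{Vo}). Let $B$ be a quaternion algebra over $F$, with reduced norm $N$. Let $B^0$ be the space of pure quaternions, those of trace zero. For $\xi\in B^0$ one has $\xi^2=-N(\xi)$. For an $F$-algebra $k$ put $B_k=B\otimes_F k$, and put $B_v=B_{F_v}$.

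(Q1) Let $k\supset F$ be a field. The form $\xi^2$ on $B_k^0$ is isotropic if and only if $B_k\simeq M_2(k)$. Two elements of $B_k^0$ with the same square $a\neq0$ are conjugate under $B_k^\times$. The centralizer of such an element $\xi$ is $k[\xi]\simeq k[T]/(T^2-a)$, and $N$ restricts to the norm of this algebra.

(Q2) One has $N(B_v^\times)=F_v^\times$, unless $v$ is real and $B_v$ is a division algebra. In that case $N(B_v^\times)=\R_{>0}$.

\medskip

{\it Global theorems.}

(G1) (Hasse-Minkowski, \cite[\S 66]{OM}.) A nondegenerate quadratic form over $F$ which represents $a\in F^\times$ over every $F_v$ represents it over $F$.

(G2) (Reciprocity for a quadratic extension, \cite[\S 65, \S 71]{OM}.) Let $a\in F^\times$ and $K=F[T]/(T^2-a)$. An id\`ele $\{z_v\}$ of $F$ lies in $F^\times\cdot N_{K/F}((K\otimes_F\A_F)^\times)$ if and only if $\sum_v(z_v,a)_v=0$.

(G3) (Strong approximation.) For any place $v_0$, the field $F$ is dense in $\A_F^{v_0}$. If $B_{v_0}\simeq M_2(F_{v_0})$, the group $\SL_1(B)$ of quaternions of norm $1$ has strong approximation off $v_0$ \cite[Thm.~7.12]{PR}.

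\medskip

{\it Brauer groups} (see \cite[Chapters 1, 3 and 6]{CTSk}). Let $k$ be a field of characteristic zero.

(B1) (Purity.) For a smooth integral $k$-variety $Z$, the group $\Br(Z)$ is the subgroup of $\Br(k(Z))$ of classes with trivial residue along every prime divisor $E$ of $Z$. For $f\in k(Z)^\times$ and $\chi\in H^1(k,\Q/\Z)$, the residue of the cyclic algebra $(f,\chi)$ is $\pm\ord_E(f)\,\chi_{k(E)}$. In particular, for $d\in k^\times$, the quaternion algebra $(f,d)$ is ramified along $E$ exactly when $\ord_E(f)$ is odd and $d\notin k(E)^{\times2}$.

(B2) (Faddeev's sequence and homotopy invariance.) Every class in $\Br({\bf G}_{m,k}\times{\bf A}^2_k)$ has the form $\alpha_0+(x,\chi)$, where $\alpha_0\in\Br(k)$, $\chi\in H^1(k,\Q/\Z)$ and $x$ is the coordinate on ${\bf G}_m$.

(B3) (Witt, see \cite[Thm.~5.4.1]{GS}.) If $C$ is the conic of a quaternion algebra over $k$, the class of that algebra generates the kernel of $\Br(k)\to\Br(k(C))$.

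\section{Arithmetic of the equation $\xi^2=a$}\label{quadric}

\begin{lem}\label{fibre}
Let $B$ be a quaternion algebra over $F$ which is split at $v_0$. Let $a\in F^\times$, let $Y\subset B^0$ be the affine quadric $\xi^2=a$, and let $\xi_0\in Y(F)$. If $g=\{g_v\}\in B_{\A_F}^\times$ satisfies
\begin{equation}\label{sum}
\sum_v (N(g_v),a)_v=0,
\end{equation}
then the image of $g\xi_0g^{-1}$ in $Y(\A_F^{v_0})$ lies in the closure of $Y(F)$.
\end{lem}

\begin{proof}
Multiplying $g$ on the right by a unit of $F[\xi_0]\otimes_F\A_F$ does not change $g\xi_0g^{-1}$. By (G2) we may therefore assume $N(g)\in F^\times$. By (G1), applied to the form $N$, there is $b\in B^\times$ with $N(b)=N(g)$. By (G3), $gb^{-1}$ is a limit, off $v_0$, of elements $b_n\in B^\times$. The rational points $(b_nb)\xi_0(b_nb)^{-1}$ then tend to $g\xi_0g^{-1}$ off $v_0$.
\end{proof}

\section{Brauer classes for the equation $q(x,y,z)=p(t)$}\label{brauer}

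From now on $q$ is a nondegenerate ternary quadratic form over $F$, and
$$p(t)=c\,p_1(t)^{e_1}\cdots p_s(t)^{e_s},$$
where $c\in F^\times$, $s\geq0$, $e_i\geq 1$, and the $p_i$ are distinct, monic and irreducible. Put $F_i=F[t]/(p_i)$ and $d=-c\det(q)$. Let $X\subset{\bf A}^4_F$ be the hypersurface $q(x,y,z)=p(t)$, and $U\subset X$ the smooth open set $(x,y,z)\neq(0,0,0)$. Let $\tilde X\to X$ be a proper birational morphism from a smooth integral variety, which is an isomorphism over the smooth locus of $X$. We regard $U$ as an open set of $\tilde X$. {\it We assume $U(\A_F)\neq\emptyset$.}

If $q\simeq\langle a_1,a_2,a_3\rangle$, then $-\det(q)\,q\simeq\langle b_1,b_2,-b_1b_2\rangle$ with $b_1=-a_2a_3$ and $b_2=-a_1a_3$. This is the form $\xi^2$ on the pure quaternions of $B=(b_1,b_2)$. After a linear change of variables, $X$ is thus given by
\begin{equation}\label{equ}
\xi^2=D(t),\qquad \xi\in B^0,\qquad D=d\,p_1^{e_1}\cdots p_s^{e_s},
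\end{equation}
and $U$ by $\xi\neq0$. A field splits $B$ if and only if it makes $q$ isotropic.

We speak of the {\it odd case} if some $e_i$ is odd, and of the {\it even case} otherwise.

In the even case, write $D=d\,r^2$ with $r\in F[t]$, so that $p=c\,r^2$. Each $U(F_v)$ has points with $r(t)\neq0$, and at such a point $(\xi/r(t))^2=d$. By (G1) we may fix $j\in B^0$ with $j^2=d$. On $X$, put
$$h=\xi+r(t)j,\qquad f=-(hj+jh).$$
Then $h$ is a pure quaternion and $f$ is a scalar. The function $f$ is not zero, since $f(r(t)j,t)=-4d\,r(t)$. Expanding with $\xi^2=dr^2$ and $j^2=d$ gives
\begin{equation}\label{ident}
\xi h=r\,hj,\qquad N(h)=-h^2=r f.
\end{equation}
Let $\beta=(f,d)\in\Br(F(U))$. This class is zero if $d$ is a square in $F$.

\begin{lem}\label{beta}
In the even case the following hold.

(a) At a point of $X$ over a field $k$ in which $d$ is not a square, $f=0$ implies $h=0$.

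(b) The class $\beta$ lies in $\Br(U)$.

(c) Let $g\in B_v^\times$ and $t\in F_v$, with $r(t)\neq0$. At the point $P=(r(t)\,gjg^{-1},t)$ one has
$$\beta(P)=(r(t)N(g),d)_v.$$

(d) The class $\beta$ is constant on $U(F_v)$ if and only if either $d\in F_v^{\times2}$, or $v$ is real, $q$ is anisotropic over $F_v$ and $r$ does not change sign on $F_v$.
\end{lem}

\begin{proof}
(a) If $f=0$, then $h$ anticommutes with $j$, and $h^2=0$. The pure quaternions which anticommute with $j$ form a plane $k[j]\,j'$ with $j'^2\neq0$. On it the form $((\lambda+\mu j)j')^2=(\lambda^2-d\mu^2)j'^2$ is anisotropic. Hence $h=0$.

(b) Suppose $\beta$ is ramified along a prime divisor $E$ of $U$. Then $f$ vanishes on $E$ and $d\notin F(E)^{\times2}$. By (a), the surface $E$ lies in the curve $\xi=-r(t)j$, which is absurd. Now apply (B1).

(c) Suppose $f(P)\neq0$. By (\ref{ident}), $h$ is invertible at $P$ and $hjh^{-1}=gjg^{-1}$. So $g^{-1}h\in F_v[j]$, and $N(g^{-1}h)=r(t)f(P)/N(g)$ is a norm from $F_v[j]$. This gives the formula. For fixed $t$, the condition $f(P)\neq0$ is Zariski open in $g$ and holds for $g=1$. Both sides of the formula are locally constant in $g$, so it holds for all $g$.

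(d) The points with $r(t)\neq0$ are dense in $U(F_v)$, and by (Q1) each has the shape given in (c). The claim follows from (c) and (Q2).
\end{proof}

The next two propositions are not used in the proof of Theorem \ref{main}. Let $C$ be the projective conic $\xi^2=0$.

\begin{prop}\label{brU}
Assume $U(F)\neq\emptyset$. In the even case with $d\notin F^{\times2}$, the group $\Br(U)/\Br(F)$ has order $2$ and is generated by $\beta$. In all other cases it is zero.
\end{prop}

\begin{proof}
Let $k=F(C)$. The map $\Br(U)/\Br(F)\to\Br(U_k)/\Br(k)$ is injective. Indeed, let $\alpha\in\Br(U)$ become constant over $k$. After subtracting its value at a rational point, we have $\alpha_k=0$. By (B3) over the field $F(U)$, the class $\alpha$ is $0$ or $[B]$, hence is constant.

Over $k$ we may write $\xi=\left(\begin{smallmatrix}z&x\\ y&-z\end{smallmatrix}\right)$, and (\ref{equ}) becomes
$$xy=D(t)-z^2.$$
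The open set $x\neq0$ of $U_k$ is ${\bf G}_m\times{\bf A}^2$, with coordinates $x,z,t$. By (B2), any class in $\Br(U_k)$ is equal, up to a constant, to some $(x,\chi)$. Let $E$ be a component of the divisor $x=0$ of $U_k$. Since $D(t)-z^2$ is squarefree, $\ord_E(x)=1$, so $\chi_{k(E)}=0$ by (B1).

In the odd case the curve $z^2=D(t)$ is geometrically integral. Then $k$ is algebraically closed in $k(E)$, and $\chi=0$. In the even case $k(E)=k(\sqrt d)(y,t)$, so $(x,\chi)$ is $0$ or $(x,d)$. This gives the upper bounds.

Finally, in the even case with $d\notin F^{\times2}$, there is a finite place $v$ with $d\notin F_v^{\times2}$. By Lemma \ref{beta}\,(d), $\beta$ is not constant.
\end{proof}

\begin{prop}\label{brres}
In the even case, $\beta$ lies in $\Br(\tilde X)$ if and only if $d\in F_i^{\times2}$ for all $i$.
\end{prop}

\begin{proof}
On a prime divisor $E$ of $\tilde X$ which does not meet $U$, some $p_i(t)$ vanishes, so $F_i\subset F(E)$. By (B1) the condition is sufficient.

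Suppose $d\notin F_i^{\times2}$. Then $d$ is not a square in $k=F_i(C)$. Take a root $\theta\in k$ of $p_i$ and a nonzero $\nu\in B_k^0$ with $\nu^2=0$. The line $\lambda\mapsto(\lambda\nu,\theta)$ lies on $X$, and on $U$ for $\lambda\neq0$. By properness it lifts to a morphism ${\bf A}^1_k\to\tilde X$. On this line $f=\lambda f(\nu,\theta)$, and $f(\nu,\theta)\neq0$ by Lemma \ref{beta}\,(a). The pullback of $\beta$ is therefore ramified at $\lambda=0$, so $\beta\notin\Br(\tilde X)$.
\end{proof}

\section{Strong approximation for the equation $q(x,y,z)=p(t)$}\label{arith}

We keep the notation of \S\ref{brauer} and fix a place $v_0$ at which $q$ is isotropic. Thus $B_{v_0}\simeq M_2(F_{v_0})$.

Call a finite place $v$ {\it good} if $2$, $b_1$, $b_2$, $d$ are units at $v$ and the $p_i$ have coefficients in $\oo_v$. At a good place, the standard basis of $B$ spans an $\oo_v$-algebra isomorphic to $M_2(\oo_v)$. We may then take $U(\oo_v)$ to be the set of solutions of (\ref{equ}) in which $t\in\oo_v$ and $\xi\in M_2(\oo_v)$ has trace zero and nonzero reduction. The matrix
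\begin{equation}\label{matrix}
\xi=\begin{pmatrix}0&D(t)\\ 1&0\end{pmatrix}
\end{equation}
gives a point of $U(\oo_v)$ above each $t\in\oo_v$. It also gives a point of $U(F_{v_0})$ above each $t\in F_{v_0}$.

\begin{prop}\label{key}
Let $W$ be a box in $U(\A_F)$. In the even case, assume that $W$ contains a point orthogonal to $\beta$. Then some point of $U(F)$ lies in $W_v$ for all $v\neq v_0$.
\end{prop}

\begin{proof}
{\it Shrinking the box.} In the even case, shrink finitely many $W_v$ around the given point, so that $\beta$ takes a single value $\epsilon_v$ on each $W_v$, with $\sum_v\epsilon_v=0$.

In the odd case, let $e_i$ be odd. The polynomial $p_i$ has a root modulo infinitely many places. Among these choose a good place $w\neq v_0$ such that $W_w=U(\oo_w)$ and $p_1\cdots p_s$ is separable modulo $w$. The root is simple, so it lifts to some $t\in\oo_w$ with $w(p_i(t))=1$, and then $w(D(t))=e_i$. Replace $W_w$ by its open subset where $w(D(t))=e_i$. This set is nonempty by (\ref{matrix}), and it is stable under conjugation of $\xi$ by $\GL_2(\oo_w)$.

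\smallskip

{\it Choosing a fibre.} The morphism $t:U\to{\bf A}^1$ is smooth, so each $t(W_v)$ is open. By (\ref{matrix}), $t(W_v)=\oo_v$ for almost all $v$. By (G3) there are infinitely many $t_0\in F$ which lie in $t(W_v)$ for all $v\neq v_0$. Choose one with $a=D(t_0)\neq0$.

The equation $\xi^2=a$ is soluble at every $v\neq v_0$, and also at $v_0$ by (\ref{matrix}). By (G1) it has a solution $\xi_0\in B^0$. In the even case we take $\xi_0=r(t_0)j$. The rational point $(\xi_0,t_0)$ lies in $W_v$ for almost all $v$. Hence, by (Q1), there are $g_v\in B_v^\times$, almost all equal to $1$, with
\begin{equation}\label{inbox}
(g_v\xi_0g_v^{-1},t_0)\in W_v\qquad\text{for all } v\neq v_0.
\end{equation}
The component $g_{v_0}$ is arbitrary. By Lemma \ref{fibre}, applied to the fibre of $U$ above $t_0$, it is enough to achieve (\ref{sum}) while keeping (\ref{inbox}).

\smallskip

{\it Making the sum vanish.} In the odd case, let $u\in\oo_w^\times$ be a nonsquare. Multiplying $g_w$ on the left by $\left(\begin{smallmatrix}u&0\\ 0&1\end{smallmatrix}\right)$ preserves (\ref{inbox}). It adds $(u,a)_w$ to the sum in (\ref{sum}), and $(u,a)_w=1/2$ because $w(a)$ is odd. So one of the two choices of $g_w$ gives (\ref{sum}).

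In the even case, Lemma \ref{beta}\,(c) gives $(r(t_0)N(g_v),d)_v=\epsilon_v$ for $v\neq v_0$. The value $\epsilon_{v_0}$ has the form $(z,d)_{v_0}$, and $N(B_{v_0}^\times)=F_{v_0}^\times$. We may thus choose $g_{v_0}$ so that the same equality holds at $v_0$. Since $a=d\,r(t_0)^2$, we get
$$\sum_v(N(g_v),a)_v=\sum_v\epsilon_v-\sum_v(r(t_0),d)_v=0.$$
This is (\ref{sum}).
\end{proof}

One more lemma is needed to pass from $U$ to larger open sets.

\begin{lem}\label{ramified}
In the even case, let $V$ be an open set with $U\subset V\subset\tilde X$ and $\beta\notin\Br(V)$. Then for infinitely many places $w$ the class $\beta$ takes the value $1/2$ on $V(\oo_w)\cap U(F_w)$.
\end{lem}

\begin{proof}
By (B1) there is a prime divisor $E$ of $V$ such that $m=\ord_E(f)$ is odd and $d\notin F(E)^{\times2}$. Take an affine neighbourhood $V'\subset V$ of its generic point, on which $E'=E\cap V'$ has an equation $\pi=0$. If $V'$ is small enough, then $\pi:V'\to{\bf A}^1$ is smooth, $f/\pi^m$ is a unit, and $V'\setminus E'\subset U$. These properties extend to a model away from finitely many places.

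Let $L$ be the algebraic closure of $F$ in $F(E)$. Then $E'$ is a geometrically integral $L$-variety, and $d\notin L^{\times2}$. By Chebotarev's theorem, $d$ is a nonsquare unit at infinitely many places of $L$ of degree one over $F$. Let $w$ be the place of $F$ below one of them. With finitely many exceptions, the Lang-Weil estimates give a point of the reduction of $E'$ over the residue field of $w$. As $\pi$ is smooth, Hensel's lemma lifts it to $P\in V'(\oo_w)$ with $w(\pi(P))=1$. Then $P\in U(F_w)$ and $w(f(P))=m$ is odd, so $\beta(P)=1/2$.
\end{proof}

\begin{thm}[Colliot-Th\'el\`ene and Xu]\label{main}
Suppose that $U(\A_F)\neq\emptyset$, and that the finite set of places $S$ contains a place $v_0$ at which $q$ is isotropic. Then every open set $V$ with $U\subset V\subset\tilde X$ has strong approximation with Brauer-Manin obstruction off $S$. This applies in particular to the smooth locus of $X$.
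\end{thm}

\begin{proof}
Let $W$ be a box in $V(\A_F)$, with $W_v=V(F_v)$ for $v\in S$, which contains a point $\{M_v\}$ orthogonal to $\Br(V)$. Choose a finite set of places $T$ such that every $v\notin T$ is good and satisfies $U(\oo_v)\subset V(\oo_v)=W_v$. In the even case, we also require that for $v\notin T$ the class $\beta$ vanish on $U(\oo_v)$, and on $V(\oo_v)$ if $\beta\in\Br(V)$. Define a box $W'$ in $U(\A_F)$ by
$$W'_v=W_v\cap U(F_v)\quad(v\in T),\qquad W'_v=U(\oo_v)\quad(v\notin T).$$
Since $W'\subset W$ and $W_{v_0}=V(F_{v_0})$, it suffices to see that Proposition \ref{key} applies to $W'$. In the odd case there is nothing to check.

Consider the even case. If $\beta\in\Br(V)$, a point of $W'$ which is close to $M_v$ for $v\in T$ is orthogonal to $\beta$. If $\beta\notin\Br(V)$, take $w\notin T$ as in Lemma \ref{ramified} and enlarge $W'_w$ to $W_w\cap U(F_w)$. Now $\beta$ takes both values $0$ and $1/2$ on $W'_w$, so again $W'$ contains a point orthogonal to $\beta$.
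\end{proof}

Here is the detailed form of the theorem.

\begin{thm}\label{detail}
Under the hypotheses of Theorem \ref{main}, the set $U(F)$ is Zariski dense in $U$. Every open set $V$ with $U\subset V\subset\tilde X$ has strong approximation with Brauer-Manin obstruction off $S$, and the following hold.

(i) In the odd case, $\Br(\tilde X)=\Br(U)=\Br(F)$, and every such $V$ has strong approximation off $S$.

(ii) The same is true in the even case when $d\in F^{\times2}$.

(iii) In the even case, when $d\notin F_i^{\times2}$ for some $i$, one has $\Br(\tilde X)=\Br(F)$ and $\Br(U)/\Br(F)=\Z/2$. Every $V$ with $\Br(V)=\Br(\tilde X)$ has strong approximation off $S$.

(iv) In the even case, when $d\notin F^{\times2}$ but $d\in F_i^{\times2}$ for all $i$, one has $\Br(\tilde X)=\Br(U)$ and $\Br(U)/\Br(F)=\Z/2$.

(v) The variety $V$ (for instance $U$ or $\tilde X$) fails to have strong approximation off $S$ exactly when

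\quad (a) $\Br(V)/\Br(F)=\Z/2$, and

\quad (b) $d\in F_v^{\times2}$ for every finite $v\in S$, and for every real $v\in S$ at which $q$ is isotropic or $r$ changes sign.
\end{thm}

\begin{proof}
There is a point $P\in U(F)$. In the odd case this follows from Proposition \ref{key}, and in the even case we take $(r(t)j,t)$ with $t\in F$ and $r(t)\neq0$. Fix a place $v\neq v_0$ and move $P$ slightly at $v$ alone. In the even case the resulting adelic point is still orthogonal to $\beta$. By Proposition \ref{key}, the closure of $U(F)$ in $U(F_v)$ thus contains a neighbourhood of $P$. Hence $U(F)$ is Zariski dense.

We have $\Br(\tilde X)\subset\Br(V)\subset\Br(U)$, and Propositions \ref{brU} and \ref{brres} give the groups listed in (i) to (iv). Whenever $\Br(V)=\Br(F)$, Theorem \ref{main} gives strong approximation off $S$ for $V$. This proves (i) to (iv), and also (v) when (a) does not hold.

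Assume (a). Then we are in the even case, $d\notin F^{\times2}$, and $\beta$ generates $\Br(V)/\Br(F)$. The class $\beta$ takes the same values on $V(F_v)$ as on its dense subset $U(F_v)$. By Lemma \ref{beta}\,(d), condition (b) says precisely that $\beta$ is constant on $V(F_v)$ for every $v\in S$.

If (b) fails, any adelic point of $V$ can be made orthogonal to $\beta$ by a change at one place of $S$. Theorem \ref{main} then gives strong approximation off $S$.

If (b) holds, the locally constant function $\{P_v\}\mapsto\sum_{v\notin S}\beta(P_v)$ on $V(\A_F^S)$ is constant on $V(F)$, by reciprocity. It is not constant on $V(\A_F^S)$, because $\beta$ takes two values at any finite place $w\notin S$ with $d\notin F_w^{\times2}$. So $V(F)$ is not dense.
\end{proof}

\section{An example}\label{example}

Where condition (b) above asks that $r$ change sign on $F_v$, the statement in \cite[Thm.~6.7\,(v)]{CTX2} asks that $r$ have a root in $F_v$. For $\tilde X$ the two criteria agree: under (a), $d$ is a square in every $F_i$, so a root of $r$ in $F_v$ already forces $d\in F_v^{\times2}$. For $U$ they can differ only if $r$ has real roots and all of them have even multiplicity.

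Take $F=\Q$, $S=\{\infty,5\}$, $v_0=5$ and the equation
$$x^2+y^2+z^2=t^4.$$
Here $d=-1$, and $r=t^2$ has a real root but does not change sign. The criterion with roots would give strong approximation off $S$ for $U$, while Theorem \ref{detail} says that it fails. This can be checked by hand.

\begin{prop}
For this equation, $U$ does not have strong approximation off $\{\infty,5\}$.
\end{prop}

\begin{proof}
For a prime $\ell\neq2,5$, let $W_\ell$ be the set of solutions in $\Z_\ell$ with one of $x,y,z$ a unit. It contains $(1,0,0,1)$. Let $W_2$ be the set of solutions in $\Z_2$ with $t$ odd and $x\equiv2\bmod 4$. It contains $(2/3,1/3,2/3,1)$.

Suppose a rational point lies in all these open sets. Its coordinates are in $\Z[1/5]$, and
$$(t^2-x)(t^2+x)=y^2+z^2.$$
Both factors are congruent to $3$ modulo $4$, and they are positive since $|x|\leq t^2$. As $5\equiv1\bmod4$, some prime $\ell\equiv3\bmod4$ divides $t^2-x$ to an odd power. Since $-1$ is not a square modulo $\ell$, this prime divides $y$ and $z$, and it divides $y^2+z^2$ to an even power. So it also divides $t^2+x$, hence $x$. This contradicts the definition of $W_\ell$.
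\end{proof}

\end{document}
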